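\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Toda brackets, modular forms and the Hurewicz homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laures has expressed the $f$-invariant of Toda brackets by congruences between modular forms. This note derives his formulas from the Hurewicz homomorphism of complex $K$-theory, without spectral sequences or Massey products. Three of the formulas and some of the indeterminacies are corrected along the way.
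\end{abstract}
\maketitle

\section{Introduction}
This note gives a short proof of the formulas of Laures \cite{Lau11} for the values of the homomorphism
$$ f:\pi_{2n-2}\longrightarrow D_\Q/(D+\text{constants}+M_{n,\Q})$$
on Toda brackets. Here $\pi_*$ denotes the stable stems, $D$ is Katz's ring of divided congruences and $M_n$ consists of the modular forms of weight $n$. The invariant comes from \cite{Lau99}, and the formulas are analogues of those in \cite[\S11]{Ada66} for the $e$-invariant. For $\alpha$ of even and $\beta$ of odd dimension two of them read
\begin{eqnarray*}
f\br{\alpha,p,\beta}&=&p\,e(\beta)f(\alpha)\\
f\br{p,\alpha,\beta}&=&p\,\chi[f(\alpha)\otimes e_M(\beta)]_n
\end{eqnarray*}
up to indeterminacy. The square bracket asks for a modular form in two variables with prescribed congruences, and its existence is part of the assertion.

The proof in \cite{Lau11} goes through the Adams--Novikov spectral sequence. It replaces Toda brackets by Massey products with a convergence theorem of Moss type \cite[5.7.5]{Koc96}, which carries a hypothesis on crossing differentials. It then solves for defining systems in the cobar complex and translates them into $q$-expansions.

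We avoid these steps. Let $X=MU/S^0$. An even class lifts to $X\wedge X$, and its $f$-invariant can be read off from the Hurewicz image of the lift. A Toda bracket is a composite of two maps, so it suffices to lift the factors and multiply. When $p$ is an outer entry this is done modulo $p$, where the bracket becomes a product. The main observation, Proposition \ref{modp}, is that the Hurewicz image modulo $p$ already yields both the existence of the square bracket and the formula.

The tools are not new. Adams \cite{Ada66} computed $e$ on mapping cones, and Conner and Floyd \cite{CF66} described it by $X$. The description of $f$ by $X\wedge X$ is due to Laures \cite{Lau99,Lau00}; see also \cite[\S2]{BL09}. Bunke and Naumann \cite{BN10} described $f$ with $\Q/\Z$-coefficients, and von Bodecker \cite{vB09} computed it on products. An algebraic relative of Proposition \ref{modp} is used by Hornbostel and Naumann \cite[\S2.2]{HN07}.

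We treat all of Theorems 6.1, 6.4 and 6.5 in the arXiv version of \cite{Lau11}. Parts (ii)--(iv) of Theorem 6.4 there need corrections, and so does the indeterminacy in (iv) and (v). We prove the corrected statements and give the reasons in Remark \ref{compare}. For fourfold brackets we obtain a sharper statement under a weaker hypothesis.

The note begins with the invariants and two identities for modular forms in two variables. Next come the conventions for Toda brackets and the reduction modulo $p$. The formulas are proved in Section \ref{main}, and the final section has examples in dimensions 8 and 30.

\section{Homotopy invariants in modular forms}
Fix a level $N>1$ and put $R=\Z[1/N,\zeta_N]$. Tensor products of forms are taken over $R$, and \emph{integral} means that the $q$-expansion has coefficients in $R$. Let $M_k$ be the module of integral $\Gamma_1(N)$-forms of weight $k$. One may allow poles at the cusps, as \cite{Lau11} does, or exclude them; the proofs are the same. Let $D\subset D_\Q=\bigoplus_kM_{k,\Q}$ be the subring of integral elements and
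$$T_n=D_\Q/(D+R_\Q+M_{n,\Q}).$$
We write $g_0=q^0(g)$ for the constant term of $g$ and $g^+=g-g_0$. On $D_\Q\otimes D_\Q$ we use the linear maps
$$(g\otimes g')^+=g^+\otimes g'^+,\qquad \chi(g\otimes g')=g\,g'_0 .$$
The second one is called $\chi^0_*$ in \cite{Lau11}.

For a spectrum $Y$ put $K(Y)=K_0(Y)\otimes R$ and let $h:\pi_{2n}Y\to K(Y)$ be the Hurewicz homomorphism. Call $Y$ \emph{even} if it is of finite type and has only even dimensional cells. In this case the Chern character makes $K(Y)$ a lattice in
$$H(Y)=\bigoplus_i H_{2i}(Y;\Q)\otimes R,$$
compatibly with maps and smash products, and $h(\pi_{2n}Y)$ is homogeneous of degree $2n$.

The elliptic genus of level $N$ extends from $MU_*\otimes \Q=H_*(MU;\Q)$ to a map $\varphi:H(MU)\to D_\Q$ which sends degree $2k$ to weight $k$. We need only one property of it:
\begin{equation}\label{int}
\varphi(K(MU))\subset D .
\end{equation}
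This is the Riemann--Roch theorem, since the characteristic class of $\varphi$ is the Todd class times the Chern character of a $q$-series of bundles with coefficients in $R$; see \cite{HBJ92} or \cite[\S3]{BN10}.

Define the even spectrum $X$ by the exact triangle
$$S^0\longrightarrow MU\longrightarrow X\xra{\ \partial\ }S^1 .$$
Then $H(X)$ is the part of $H(MU)$ of positive degree, and $\varphi(y)^+$ is integral for all $y\in K(X)$. A map $W\to Y\wedge S^1$ lifts to $Y\wedge X$ if $[W,\Sigma Y\wedge MU]=0$. This holds for instance if $W$ and $Y$ are even and $W$ is finite.

\begin{lemma}\label{lift}
\begin{enumerate}
\item For $n\geq1$ the map $\partial:\pi_{2n}X\to\pi_{2n-1}$ is surjective, and it is injective on torsion classes.
\item For $n\geq2$ the map $\partial\wedge\partial:\pi_{2n}(X\wedge X)\to\pi_{2n-2}$ is surjective, and $\partial\wedge\partial$ is injective on $\pi_{2n-1}(X\wedge X)$.
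\end{enumerate}
\end{lemma}
\begin{proof}
The positive stems are finite, so they map to zero in $MU_*$. Hence $\partial$ is onto them, and its kernel on $\pi_{2n}X$ is the torsion free group $MU_{2n}$. Since $MU_{2n-1}X=0$, the map $1\wedge\partial$ sends $\pi_{2n}(X\wedge X)$ onto $\pi_{2n-1}X$ and embeds the torsion group $\pi_{2n-1}(X\wedge X)$ in $\pi_{2n-2}X$. Now use (i).
\end{proof}

For $\alpha\in\pi_{2k-1}$ choose a lift $\bar\alpha\in\pi_{2k}X$. We write $e_M(\alpha)$ for any form in $\varphi h(\bar\alpha)+M_k$, and $e(\alpha)$ for its constant term. Note that $e_M(\alpha)^+$ is integral, and that $p\,e_M(\alpha)$ is integral if $p\alpha=0$.

For $\theta\in\pi_{2n-2}$ with $n\geq 2$ choose a lift $\tilde\theta\in\pi_{2n}(X\wedge X)$. Then
$$F(\tilde\theta)=(\varphi\otimes\varphi)h(\tilde\theta)\in D_\Q\otimes D_\Q$$
has total weight $n$, the series $F(\tilde\theta)^+$ is integral, and
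$$f(\theta)=\chi F(\tilde\theta)\in T_n .$$
This is the usual definition. Indeed, $\tilde\theta$ is a lift to the second stage of the canonical Adams resolution, so the cocycle of $\theta$ is rationally $1\otimes F(\tilde\theta)$. The $f$-invariant is obtained from it by deleting the first variable and taking the constant term in the last; compare \cite[\S2]{HN07}. For odd classes the lift $\bar\alpha\wedge\bar\beta$ gives $f(\alpha\beta)=e_M(\alpha)e(\beta)$.

Throughout, $p$ is a nonzero integer, not necessarily prime. (For $p=0$ the threefold brackets consist of products.) A representative $\phi\in D_\Q$ of a class in $T_k$ is \emph{$p$-adapted} if $p\phi^+$ is integral.

\section{Virtual weights}
The following notion is taken from \cite{Lau11}.
\begin{definition}
Let $\Phi$ lie in $D_\Q$ or in $D_\Q\otimes D_\Q$. We write $[\Phi]_n$ for any rational form $W$ of weight $n$ in the same number of variables for which $W^+-\Phi^+$ is integral. Let $Z_n\subset M_{n,\Q}$ be the set of values of $[0]_n$ in one variable. Let $P_n\subset T_n$ be the set of values of $\chi[0]_n$ in two variables.
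\end{definition}
If they exist, the expressions $[\Phi]_n$ in one variable and $\chi[\Phi]_n$ in two variables are thus unique modulo $Z_n$ and $P_n$. Two $p$-adapted representatives of a class in $T_k$ differ by an element of $D+R_\Q+p^{-1}Z_k$.

Write $W^t$ for the transpose of $W\in D_\Q\otimes D_\Q$ and $\mu$ for the multiplication of $D_\Q$. Splitting off constant terms gives
\begin{equation}\label{split}
W=\chi W\otimes1+1\otimes(\chi W^t)^++W^+ .
\end{equation}

\begin{lemma}\label{alg}
\begin{enumerate}
\item If $[\Phi]_n$ exists for $\Phi\in D_\Q\otimes D_\Q$, then so does $[\Phi^t]_n$, and
$$\chi[\Phi]_n+\chi[\Phi^t]_n=-\mu(\Phi^+)\mod P_n.$$
\item Let $F$ be a value of $[0]_k$ in two variables and let $\phi$ represent $\chi F\in T_k$. Let $b\in Z_l$ be such that $pb$ is integral, and put $n=k+l$. If $[b_0F]_n$ exists, then so does $[\phi\otimes b]_n$, and
$$p\chi[b_0F]_n=pb_0\phi-p\chi[\phi\otimes b]_n\mod pP_n.$$
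\end{enumerate}
\end{lemma}
\begin{proof}
For (i) apply $\mu$ to \eqref{split} with $W=[\Phi]_n$, and note that $\mu W$ has weight $n$.

For (ii) we may add a term $g\otimes 1$ to $F$ and assume $\phi-\chi F\in D+R_\Q$. By \eqref{split},
$$(1\otimes b)F=b_0F+\chi F\otimes b^++1\otimes b^+(\chi F^t)^++(1\otimes b^+)F^+ .$$
The left side has weight $n$ and the last term is integral. So $(1\otimes b)F-[b_0F]_n$ is a value of $[\phi\otimes b]_n$, and $\chi((1\otimes b)F)=b_0\chi F$ in $T_n$. Finally $pb_0\chi F=pb_0\phi$ in $T_n$ because $pb_0\in R$.
\end{proof}

\begin{remark}
The groups $Z_n$ and $P_n$ are the ones which occur in \cite{Lau11}. Let $E=TMF_1(N)$. The topological $q$-expansion principle \cite[\S2]{Lau99} says that integrality in $E_*K$, in $E_*E$ and in their tensor products is decided on $q$-expansions. So $g$ is a cycle of the cobar complex $\Omega^*_{\Q/\Z}$ exactly if $1\otimes g-g\otimes1$ is integral, that is, $H^{0,2n}(\Omega^*_{\Q/\Z})=Z_n/M_n$.

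Likewise $\phi$ is primitive in $(D/M_n)_{\Q/\Z}$ exactly if $\phi\otimes1-1\otimes\phi$ is congruent to a form $W$ of weight $n$ modulo integral series. In that case $W^+$ is integral and $\phi=\chi W$ in $T_n$. Conversely, if $W^+$ is integral then \eqref{split} shows that $W-1\otimes\mu W$ is congruent to $\chi W\otimes1-1\otimes\chi W$. Hence $P_n$ is the image of the primitives $P((D/M_n)_{\Q/\Z})$.
\end{remark}

\section{Toda brackets and Moore spectra}\label{brackets}
The usual definitions of Toda brackets differ by signs which depend only on the parities of the dimensions. No choice is made in \cite{Lau11}, so we make one here. Suspension coordinates are added on the right, and even suspensions are often omitted. For $y\in\pi_b$ take an exact triangle
$$S^0\xra{\ i\ }C_y\xra{\ j\ }S^{b+1}\xra{\ y\ }S^1 .$$
The bracket $\br{x,y,z}$ consists of the composites $AG$, where
$$A:\Sigma^{2k}C_y\to S^s,\quad Ai=x,\qquad G:S^{|y|+|z|+1}\to C_y,\quad jG=z .$$
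We use this description if $x$ is even or all entries are odd. If exactly one entry is odd, then Toda's rule \cite[(3.9)]{Tod62} reads
\begin{equation}\label{reverse}
\br{x,y,z}=-\br{z,y,x},
\end{equation}
and we let it fix the sign when the odd entry is in front.

The Moore spectrum is $S/p=C_p$, so that
\begin{equation}\label{moore}
S^0\xra{\ p\ }S^0\xra{\ i\ }S/p\xra{-j}S^1
\end{equation}
is exact. If $p\equiv 2$ mod $4$ then $p$ times the identity of $S/p$ is $i\eta j$, and otherwise it is zero \cite{AT65}. Since $MU_*$ is even and torsion free, we have
\begin{equation}\label{vanish}
\pi_{2l-1}(S/p\wedge MU)=0,\qquad [\Sigma^{2k}S/p,\Sigma^2MU]=0 .
\end{equation}
The next lemma is standard and holds for maps between arbitrary spectra.

\begin{lemma}\label{product}
Let $y:Y\to S^0$ and $z:S^d\to Y$. For every $\theta\in\br{p,y,z}$ there is a map $y':\Sigma Y\to S/p$ with $jy'=\Sigma y$ and $i\theta=-y'\circ\Sigma z$.
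\end{lemma}
\begin{proof}
Write $\theta=AG$. Complete the pair $(1,A)$ to a map from the triangle of $y$ to \eqref{moore}, and call its third component $-y'$. Then $jy'=\Sigma y$ and $iA=-y'j$. Now compose with $G$.
\end{proof}

For fourfold brackets we use Cohen's definition \cite{Coh68}; see \cite[\S5]{CF17}. It contains the classes built from defining systems. Let $|\alpha|=2k-2$ and $|\beta|=2l-2$. Up to sign, each $\theta\in\br{p,\alpha,p,\beta}$ lies in a threefold bracket $\br{p,y,v}$, where $y$ extends $\alpha$ over a Moore spectrum and $v$ is a coextension of $\beta$. By the lemma there are maps
\begin{equation}\label{four}
u:\Sigma^{2k-1}S/p\to S/p,\quad v:S^{2l-1}\to S/p\quad\text{with}\quad jui=\alpha,\quad jv=\beta,\quad i\theta=uv,
\end{equation}
where the last equation fixes our sign. Spanier--Whitehead duality reverses a bracket up to sign, and we normalize by $\br{\alpha,p,\beta,p}=-\br{p,\beta,p,\alpha}$.

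\section{The reduction modulo $p$}
Define $Q$ and $j:Q\to S^1$ by an exact triangle $S^0\to S\Q\to Q\xra{-j}S^1$. The pair $(1,1/p)$ extends to a map from \eqref{moore} to this triangle. For even $Y$ the resulting map $S/p\to Q$ induces
$$\tfrac1p:\ K(Y\wedge S/p)=K(Y)/p\longrightarrow H(Y)/K(Y)=K(Y\wedge Q).$$
We first compare the familiar descriptions of the $e$-invariant, for an arbitrary even spectrum.

\begin{lemma}\label{cone}
Let $Y$ be even and $z\in\pi_{2n}(Y\wedge X)$. Put $\xi=(1\wedge\partial)z$ and $\epsilon=(1\otimes q^0\varphi)h(z)\in H(Y)$. Let $Y\to C\to S^{2n}\xra{\xi}Y\wedge S^1$ be exact.
\begin{enumerate}
\item The fundamental class of $S^{2n}$ has a lift $x\in H(C)$ of degree $2n$ with $x-\epsilon\in K(C)$.
\item If $w\in\pi_{2n}(Y\wedge Q)$ and $(1\wedge j)w=\xi$, then $h(w)$ is represented by $\epsilon$ plus an element of $H(Y)$ of degree $2n$.
\end{enumerate}
\end{lemma}
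\begin{proof}
Complete $1_Y$ and $z$ to a map of triangles by $\sigma:C\to Y\wedge MU$. Choose $x$ so that $\sigma_*x\in H(Y)\oplus H(Y\wedge X)$ has vanishing first component. Then $\sigma_*x=h(z)$. The retraction $r=(1\otimes q^0\varphi)\sigma_*:H(C)\to H(Y)$ sends $x$ to $\epsilon$, and it sends $K(C)$ to $K(Y)$ by \eqref{int}. If $t\in K(C)$ lifts the fundamental class, then $t-x\in H(Y)$. Hence $x-\epsilon=t-r(t)\in K(C)$.

For (ii) complete $1_Y$ and $-w$ to a map of triangles by $\rho:C\to Y\wedge S\Q$. Then $-h(w)$ is represented by $\rho_*(x-\epsilon)=\rho_*x-\epsilon$.
\end{proof}

For a class $w$ in an even homotopy group of $S/p\wedge X$ or $S/p\wedge X\wedge X$, apply $\varphi$ or $\varphi\otimes\varphi$ to a representative of $h(w)$, and then $(\ )^+$. The result is an integral series $\varphi^+(w)$ which is well defined modulo $p$.

\begin{cor}\label{hur}
\begin{enumerate}
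\item If $w\in\pi_{2n}(X\wedge Q)$ and $(\partial\wedge j)w=\theta$, then $\varphi h(w)$ represents $f(\theta)$.
\item If $w\in\pi_{2l}(S/p)$ and $jw=\beta$, then $h(w)=p\,e(\beta)h(i)$.
\item If $w\in\pi_{2l}(S/p\wedge X)$ and $(j\wedge\partial)w=\beta$, then $\varphi^+(w)\equiv-p\psi^+$ mod $p$ for a $p$-adapted representative $\psi$ of $f(\beta)$.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (i) and (ii) are Lemma \ref{cone}(ii) for $Y=X$ and $Y=S^0$, the latter after mapping $S/p$ to $Q$. For (iii) map $S/p\wedge X$ to $X\wedge Q$ and use (i). The sign comes from interchanging the two circles.
\end{proof}

\begin{prop}\label{modp}
Let $\theta\in\pi_{2n-2}$ with $n\geq2$, and let $w\in\pi_{2n}(S/p\wedge X\wedge X)$ satisfy $(1\wedge\partial\wedge\partial)w=i\theta$. Suppose that $\Phi\in D_\Q\otimes D_\Q$ is such that $p\Phi^+$ is integral and congruent to $\varphi^+(w)$ modulo $p$. Then $[\Phi]_n$ exists and
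$$f(\theta)=p\chi[\Phi]_n\mod pP_n.$$
\end{prop}
\begin{proof}
The Bockstein of $w$ lies in $\pi_{2n-1}(X\wedge X)$ and maps to $ji\theta=0$. It vanishes by Lemma \ref{lift}(ii). So $w$ is the reduction of a class $\tilde\theta\in\pi_{2n}(X\wedge X)$ which lifts $\theta$ modulo $p$. By the surjectivity in the same lemma we can add a multiple of $p$ to make it a lift of $\theta$. Now $F(\tilde\theta)^+\equiv p\Phi^+$ modulo $p$, which says that $F(\tilde\theta)/p$ is a value of $[\Phi]_n$. Since $f(\theta)=p\chi(F(\tilde\theta)/p)$, we are done.
\end{proof}

\section{The $f$-invariant of Toda brackets}\label{main}
All named homotopy classes have positive dimension. Each formula is asserted for every element of the Toda bracket and for all choices on its right hand side. We begin with the brackets which have $p$ in the middle.

\begin{thm}\label{thm1}
Let $|\alpha|=2k-2$, $|\beta|=2l-1$ and $p\alpha=p\beta=0$. For a $p$-adapted representative $\phi$ of $f(\alpha)$ one has
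$$f\br{\alpha,p,\beta}=p\,e(\beta)\phi,\qquad f\br{\beta,p,\alpha}=-p\,e(\beta)\phi$$
modulo $e(\beta)Z_k$.
\end{thm}
\begin{proof}
Let $\theta=AG$ with $A:\Sigma^{2k}S/p\to S^1\wedge S^1$ and $G:S^{2l}\to S/p$. By \eqref{vanish} the map $A$ lifts to $X\wedge S^1$. Since $S/p$ is rationally trivial, it lifts further to $\hat A:\Sigma^{2k}S/p\to X\wedge Q$. Corollary \ref{hur}(ii) gives
$$h(\hat AG)=p\,e(\beta)\,h(\hat Ai).$$
The class $h(\hat Ai)$ is killed by $p$. So Corollary \ref{hur}(i) turns this into $f(\theta)=p\,e(\beta)\phi$ for one $p$-adapted $\phi$. As $p\,e(\beta)\in R$, any other one changes the result by an element of $e(\beta)Z_k$. The second formula follows from \eqref{reverse}.
\end{proof}

\begin{thm}\label{thm2}
In each of the following cases suppose that the Toda bracket is defined. Then the square brackets exist and the formula holds.
\begin{enumerate}
\item Let $|\alpha|=2k-1$, $|\beta|=2l-1$, $|\gamma|=2m-1$. Put $f(\alpha,\beta)=[e_M(\alpha)e(\beta)]_{k+l}$ and $f(\beta,\gamma)=[e_M(\beta)e(\gamma)]_{l+m}$. Then
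$$f\br{\alpha,\beta,\gamma}=e_M(\alpha)\bigl(q^0f(\beta,\gamma)-e(\beta)e(\gamma)\bigr)+e(\gamma)f(\alpha,\beta)$$
modulo $e_M(\alpha)q^0(Z_{l+m})+e(\gamma)Z_{k+l}$.
\item Let $|\alpha|=2k-2$, $|\beta|=2l-1$ and let $\phi$ represent $f(\alpha)$. Then
$$f\br{\alpha,\beta,p}=p\,e(\beta)\phi-p\chi[\phi\otimes e_M(\beta)]_{k+l}\mod pP_{k+l}.$$
\item Let $|\beta|=2l-1$, $|\gamma|=2m-2$ and let $\phi$ represent $f(\gamma)$. Then
$$f\br{p,\beta,\gamma}=-p\,e_M(\beta)\phi^+-p\chi[e_M(\beta)\otimes\phi]_{l+m}\mod pP_{l+m}.$$
\item Let $|\alpha|=2k-1$, $|\beta|=2l-2$ and let $\psi$ be a $p$-adapted representative of $f(\beta)$. Then
$$f\br{\alpha,\beta,p}=p\chi[e_M(\alpha)\otimes\psi]_{k+l}\mod pP_{k+l}+e(\alpha)Z_l.$$
\item Let $|\beta|=2l-2$, $|\gamma|=2m-1$ and let $\psi$ be a $p$-adapted representative of $f(\beta)$. Then
$$f\br{p,\beta,\gamma}=p\chi[\psi\otimes e_M(\gamma)]_{l+m}\mod pP_{l+m}+e(\gamma)Z_l.$$
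\end{enumerate}
For each element of the bracket in (iv) or (v) there is a choice of $\psi$ for which the summand with $Z_l$ can be omitted.
\end{thm}
\begin{proof}
Let $\theta\in\pi_{2n-2}$ be an element of the bracket.

(i) Write $\theta=AG$ and $b=e_M(\beta)$. By Lemma \ref{cone}(i) the module $H(C_\beta)$ has a basis $x_0,x_1$ of degrees $0,2l$ such that $x_0$ and $x_1-b_0x_0$ are a basis of $K(C_\beta)$. Since $C_\beta$ is even, $A$ and $\Sigma G$ lift to maps
$$\bar A:\Sigma^{2k}C_\beta\to X,\qquad \bar G:S^{2l+2m}\to C_\beta\wedge X .$$
Define homogeneous forms $a,u,c,w$ by
$$\varphi\bar A_*x_0=a,\qquad\varphi\bar A_*x_1=u,\qquad(1\otimes\varphi)h(\bar G)=x_1\otimes c+x_0\otimes w .$$
Then $a$ and $c$ are values of $e_M(\alpha)$ and $e_M(\gamma)$. Passing to the basis of $K(C_\beta)$ shows that
\begin{equation}\label{cond}
(u-b_0a)^+\quad\text{and}\quad(w+b_0c)^+\quad\text{are integral.}
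\end{equation}
The lift $(\bar A\wedge1)\bar G$ of $\theta$ has $F=u\otimes c+a\otimes w$. Hence
$$f(\theta)=c_0u+w_0a .$$
By \eqref{cond} the form $u$ is a value of $f(\alpha,\beta)$. The form
$$v=w+bc=(w+b_0c)+c_0b-b_0c_0+b^+c^+$$
is congruent to $c_0b+w_0$ modulo $D$. So it is a value of $f(\beta,\gamma)$, and $w_0\equiv v_0-b_0c_0$ modulo $R$. As $Ra$ vanishes in $T_n$, this is the formula. Other values of the square brackets account for the indeterminacy.

It remains to change $a$ or $c$ by an integral form $g$. For $c+g$ we keep \eqref{cond} by using $w-bg$, and $c_0u+w_0a$ changes by $g_0(u-b_0a)$ modulo $Ra$. For $a+g$ we use $u+bg$, and the change is $g(c_0b+w_0)\equiv gv$. Both vanish in $T_n$.

(ii), (iii) Let $\theta\in\br{p,\beta,\gamma}$ be as in (iii), and put $b=e_M(\beta)$ and $F=F(\tilde\gamma)$. By Lemma \ref{product} we have $i\theta=-\beta'\gamma$ with $\beta'\in\pi_{2l}(S/p)$ and $j\beta'=\beta$. So $w=-\beta'\wedge\tilde\gamma$ lifts $i\theta$, and $\varphi^+(w)\equiv-pb_0F^+$ by Corollary \ref{hur}(ii). Proposition \ref{modp} and the two parts of Lemma \ref{alg} give the existence of the square brackets and, modulo $pP_n$,
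$$f(\theta)=-p\chi[b_0F]_n=-pb_0\phi+p\chi[\phi\otimes b]_n=-pb\phi^+-p\chi[b\otimes\phi]_n .$$
The last expression is (iii). The one before it gives (ii) by \eqref{reverse}.

(iv), (v) Let $\theta\in\br{p,\beta,\gamma}$ be as in (v), and put $c=\varphi h(\bar\gamma)$. Again $i\theta=-\beta'\gamma$, now with $\beta'\in\pi_{2l-1}(S/p)$. By \eqref{vanish} the map $\Sigma\beta'$ lifts to some $w\in\pi_{2l}(S/p\wedge X)$. Then $-w\wedge\bar\gamma$ lifts $i\theta$, and Corollary \ref{hur}(iii) gives
$$\varphi^+(-w\wedge\bar\gamma)\equiv p\psi^+\otimes c^+$$
for one $p$-adapted $\psi$. By Proposition \ref{modp} we have $f(\theta)=p\chi[\psi\otimes c]_n$ modulo $pP_n$.

Adding $g/p$ with $g\in Z_l$ to $\psi$ adds $g\otimes c/p$ to the square bracket and $c_0g$ to the result. Adding an element of $D+R_\Q$ has no effect. If $g$ is an integral form of weight $m$, then Lemma \ref{alg}(ii) with $p=1$ and $F=F(\tilde\beta)$ shows that $[\psi\otimes g]_n$ exists and that $\chi[\psi\otimes g]_n\in g_0\psi+P_n$. Since $pg_0\psi=0$ in $T_n$, we may replace $c$ by $c+g$. This proves (v). Part (iv) follows from \eqref{reverse} and Lemma \ref{alg}(i), because $p\psi^+e_M(\alpha)^+$ is integral.
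\end{proof}

A fourfold bracket is \emph{strictly defined} if its two threefold subbrackets contain only zero. If $p\equiv2$ mod $4$ then $\alpha\eta\in\br{p,\alpha,p}$ by \cite[Corollary 3.7]{Tod62}. So the next theorem applies in particular to all strictly defined brackets.

\begin{thm}\label{thm3}
Let $|\alpha|=2k-2$, $|\beta|=2l-2$ and $n=k+l$. Suppose that $\br{p,\alpha,p,\beta}$ is defined, and that $\alpha\eta=0$ in case $p\equiv2$ mod $4$. Then $f(\alpha)$ and $f(\beta)$ have $p$-adapted representatives $\phi$ and $\psi$ such that $[p\phi\otimes\psi]_n$ exists. For every such pair
$$f\br{p,\alpha,p,\beta}=p\chi[p\phi\otimes\psi]_n$$
modulo
$$p\chi[Z_k\otimes\psi+\phi\otimes Z_l]_n+Z_k\,q^0(Z_l)+p\,q^0(Z_k)\psi .$$
Here the first summand consists of all values of $p\chi[g\otimes\psi+\phi\otimes g']_n$ with $g\in Z_k$ and $g'\in Z_l$; it contains $pP_n$. The same is true for $\br{\alpha,p,\beta,p}$, with $\beta\eta$ in the hypothesis and $p\,q^0(Z_l)\phi$ as the last summand.
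\end{thm}
\begin{proof}
Let $i\theta=uv$ as in \eqref{four}. By \eqref{vanish} the maps $\Sigma v$ and $\Sigma(ju)$ have lifts
$$w:S^{2l}\to S/p\wedge X,\qquad \bar A:\Sigma^{2k}S/p\to S^1\wedge X .$$
We claim that $p\bar A=0$. This is clear unless $p\equiv2$ mod $4$. In that case $p\bar A=\bar Ai\eta j$, and $\bar Ai\eta$ is a torsion class over $\alpha\eta=0$. It vanishes by Lemma \ref{lift}(i).

Hence $\bar A=(j\wedge1)U$ for some $U:\Sigma^{2k}S/p\to S/p\wedge X$. Define $u'$ by $\Sigma u'=(1\wedge\partial)U$. Then $ju'=ju$, so $u=u'+it$ for some $t:\Sigma^{2k-1}S/p\to S^0$. The class $(U\wedge1)w$ lifts $u'v=i(\theta-tv)$. Since $K(S/p)$ is generated by $h(i)$, Corollary \ref{hur}(iii) gives
$$\varphi^+((U\wedge1)w)\equiv\varphi^+(Ui)\otimes\varphi^+(w)\equiv p\phi'^+\otimes p\psi'^+$$
with $p$-adapted representatives $\phi'$ and $\psi'$. By Proposition \ref{modp} the form $[p\phi'\otimes\psi']_n$ exists and
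$$f(\theta)=p\chi[p\phi'\otimes\psi']_n+f(tv)\mod pP_n .$$

Now let $\phi,\psi$ be any pair as in the statement. Up to sign $tv$ lies in $\br{ti,p,\beta}$, so $f(tv)\in p\,q^0(Z_k)\psi+q^0(Z_k)Z_l$ by Theorem \ref{thm1}. Here $q^0(Z_k)Z_l=Z_k\,q^0(Z_l)$ in $T_n$ by Lemma \ref{alg}(i). Modulo $D+R_\Q$ we have $\phi'=\phi+g/p$ and $\psi'=\psi+g'/p$ with $g\in Z_k$ and $g'\in Z_l$. Therefore
$$[p\phi'\otimes\psi']_n-[p\phi\otimes\psi]_n-g\otimes g'/p$$
is a value of $[g\otimes\psi+\phi\otimes g']_n$. Applying $p\chi$ proves the formula.

For the reversed bracket use Lemma \ref{alg}(i). The terms $p^2\phi^+\psi^+$ and $p(g^+\psi^++\phi^+g'^+)$ which it produces are integral.
\end{proof}

\begin{remark}\label{compare}
Theorems \ref{thm1} and \ref{thm2}(i) agree with Theorems 6.1 and 6.4(i) of \cite{Lau11}. We list the remaining differences, none of which is a matter of sign conventions. For simplicity take holomorphic forms. The integral elements in a finite dimensional space of forms are a lattice. So $P_n$ is finite, while a rational line of forms of weight strictly between $0$ and $n$ has infinite image in $T_n$.

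In 6.4(ii) the two terms are printed with equal signs, and in 6.4(iii) the first term is missing. If an arbitrary rational form $g$ of the appropriate weight is added to $\phi$, the printed expressions change by $2p\,e(\beta)g$ and $-pg_0e_M(\beta)$. So they are not well defined modulo $pP_n$. The expression printed in 6.4(iv) is the one which belongs to (iii); the first example below shows the difference. The summands with $Z_l$ are omitted in 6.4(iv) and (v). They are needed for a fixed $\psi$, because $\br{p,0,\gamma}$ contains the products $\xi\gamma$ with $\xi\in\pi_{2l-1}$.

In Theorem 6.5 of \cite{Lau11} the indeterminacy includes the values of $\chi[0\otimes f(\beta)]_n$ without a factor $p$, hence all of $P_n$. Both sides of our formula lie in $P_n$, so Theorem \ref{thm3} implies the printed statement. In our sharper version the summand $Z_k\,q^0(Z_l)$ cannot be multiplied by $p$. Indeed, the choice $u=\xi\wedge1$, $v=i\zeta$ shows that $\br{p,0,p,0}$ contains every product $\xi\zeta$ of odd classes.
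\end{remark}

\section{Examples}
We work at level 3 with $p=2$ and compute modulo the indeterminacy. Let $E_1$ and $E_3$ be the normalized Eisenstein series and put $y=(E_1^2-1)/12$. Then $y$ is integral and $y\equiv E_3-1$ modulo 2 by \cite[Lemma 3]{vB09}. We have $e_M(\eta)=E_1/2$ and $e_M(\nu)=\pm E_1^2/12$. So $\nu^2$ has a lift with $F=E_1^2\otimes E_1^2/144$, and $\phi=y^2/2$ is a 2-adapted representative of $f(\nu^2)$. Theorem \ref{thm1} gives
$$f\br{\nu^2,2,\eta}=y^2/2,$$
which is identified with $f(\beta_2)$ in \cite[\S7]{Lau11}. Next, $E_3\otimes E_1^2/24$ is a value of $[F/2]_5$, and
$$2\chi[F/2]_5=E_3/12=E_3E_1^2/12-E_3y=0\quad\text{in }T_5 .$$
Lemma \ref{alg} and parts (iii) and (iv) of Theorem \ref{thm2} now give
$$f\br{2,\eta,\nu^2}=0,\qquad f\br{\eta,\nu^2,2}=y^2/2 .$$
The first value agrees with the fact that $\br{2,\eta,\nu^2}$ contains $\br{2,\eta,\nu}\nu\subset\pi_5\nu=0$.

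In dimension 30, Laures \cite[\S7]{Lau11} considers $\br{\sigma^2,2,\sigma^2,2}$. Since $2\pi_{15}\neq0$, this bracket is not strictly defined in the above sense. But $\sigma^2\eta=0$, so Theorem \ref{thm3} applies, and we can follow his calculation. Put $s=(E_4-1)/240$. Then $s^2/2$ is a 2-adapted representative of $f(\sigma^2)=E_4/240^2$. The form $(s\otimes1-1\otimes s)^4/12$ has weight 16, and it is a value of $[s^2\otimes s^2/2]_{16}$ because 3 is a unit. Hence
$$f\br{\sigma^2,2,\sigma^2,2}=\frac{s^4}{6}=\frac12\left(\frac{E_4-1}{240}\right)^4,$$
the value which he identifies with the $f$-invariant of the Kervaire class.

\begin{thebibliography}{HBJ92}
\bibitem[Ada66]{Ada66} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.
\bibitem[AT65]{AT65} S.~Araki and H.~Toda, \emph{Multiplicative structures in mod $q$ cohomology theories. I}, Osaka J. Math. \textbf{2} (1965), 71--115.
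\bibitem[BL09]{BL09} M.~Behrens and G.~Laures, \emph{$\beta$-family congruences and the $f$-invariant}, Geom. Topol. Monogr. \textbf{16} (2009), 9--29.
\bibitem[BN10]{BN10} U.~Bunke and N.~Naumann, \emph{The $f$-invariant and index theory}, Manuscripta Math. \textbf{132} (2010), 365--397; arXiv:0808.0257.
\bibitem[CF66]{CF66} P.~E. Conner and E.~E. Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.
\bibitem[CF17]{CF17} J.~D. Christensen and M.~Frankland, \emph{Higher Toda brackets and the Adams spectral sequence in triangulated categories}, Algebr. Geom. Topol. \textbf{17} (2017), 2687--2735.
\bibitem[Coh68]{Coh68} J.~M. Cohen, \emph{The decomposition of stable homotopy}, Ann. of Math. \textbf{87} (1968), 305--320.
\bibitem[HBJ92]{HBJ92} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and modular forms}, Aspects of Math. E20, Vieweg, 1992.
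\bibitem[HN07]{HN07} J.~Hornbostel and N.~Naumann, \emph{Beta-elements and divided congruences}, Amer. J. Math. \textbf{129} (2007), 1377--1402.
\bibitem[Koc96]{Koc96} S.~O. Kochman, \emph{Bordism, stable homotopy and Adams spectral sequences}, Fields Institute Monographs 7, Amer. Math. Soc., 1996.
\bibitem[Lau99]{Lau99} G.~Laures, \emph{The topological $q$-expansion principle}, Topology \textbf{38} (1999), 387--425.
\bibitem[Lau00]{Lau00} G.~Laures, \emph{On cobordism of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5667--5688.
\bibitem[Lau11]{Lau11} G.~Laures, \emph{Toda brackets and congruences of modular forms}, arXiv:1102.3783 (2011).
\bibitem[Tod62]{Tod62} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton Univ. Press, 1962.
\bibitem[vB09]{vB09} H.~von Bodecker, \emph{On the $f$-invariant of products}, arXiv:0909.3968 (2009).
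\end{thebibliography}

\end{document}
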